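# Entropic fluctuations in the interacting $q$-boson chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-boson chain is an interacting deformation of the XY chain. We join two halves of it, prepared at arbitrary temperatures and fugacities, and determine the large time statistics of transport without any smallness assumption. We prove a full large deviation principle, with an explicit rate function, for the full counting statistics (FCS) of energy and particle transfer. The quantum Evans–Searles fluctuation theorem and the strict positivity of entropy production follow. We also compute the limits of the FCS functional, the variational functional and all interpolating entropic functionals. They coincide on an explicit interval containing $[0,1]$, and on the whole line if and only if the two fugacities are equal. Up to a critical particle current, the rate function is the one predicted by ballistic macroscopic fluctuation theory. Beyond it, transport occurs by tunnelling between two macroscopically occupied sites, and this separates the functionals.

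## 1 Introduction

Jakšić, Landon and Pillet [JLP] computed the large time limits of the entropic functionals of [JOPP] for XY chains. They found that the limits coincide exactly when the chain is reflectionless, and they asked whether this *entropic identity* has a counterpart beyond models such as the XY chain. The first obstacle is the existence of the limits. The rigorous results for Hamiltonian quantum systems concern quasi-free dynamics, or localized interactions with free reservoirs [JOPP, JP, Ro, BBJPP].

For integrable chains with interaction in the bulk there are detailed predictions. They come from generalized hydrodynamics [CDY, BCDF] and its fluctuation theory [MBHD, DPSY, KUSD]. Some classical counterparts have been proved, such as current large deviations in the box-ball system [CKST] and the hydrodynamic limit of the Toda lattice [AN]. We know of no proof of a large time fluctuation theorem for two quantum reservoirs that are themselves interacting. We give one for the $q$-boson chain [BIK], and we decide when its entropic functionals coincide.

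The paper is organized as follows. Section 1.1 defines the model and its functionals, and Section 1.2 treats the thermodynamic limit. Section 1.3 introduces the rate function. The main results are stated in Section 1.4 and discussed in Sections 1.5 and 1.6. Section 2 contains the proofs.

### 1.1 The confined $q$-boson chain

Fix $0\le q<1$ and set
$$[m]=1+q+\dots+q^{m-1},\qquad j_c=\frac2{1-q}.$$
Each site $x\in\mathbb Z$ carries the space $\ell^2(\{0,1,\dots\})$ and the operators
$$N_x|m\rangle=m|m\rangle,\qquad b_x|m\rangle=[m]^{1/2}|m-1\rangle .$$
Note that $\|b_x\|^2=j_c/2$. The Hamiltonian of an interval is the sum over its bonds of
$$-(b_x^*b_{x+1}+b_{x+1}^*b_x).$$
At $q=-1$ the same formulas, restricted to $m\le1$, define the XY chain.

Let $H$, $H_l$, $H_r$ be the Hamiltonians of $[-M,M]$, $[-M,0]$, $[1,M]$. Let $N,N_l,N_r$ be the corresponding particle numbers, and write $H=H_l+H_r+V$. Set
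$$Q=(H_l,N_l,H_r,N_r),\qquad \boldsymbol\beta=(\beta_l,\nu_l,\beta_r,\nu_r)\in\,]0,\infty[^4 .$$
The initial state is
$$\omega=e^{-S}/Z,\qquad S=\boldsymbol\beta\cdot Q,\qquad Z=\operatorname{tr}e^{-S}.$$
Thus $\beta_{l/r}$ are the inverse temperatures and $e^{-\nu_{l/r}}$ the fugacities. The condition $\nu_{l/r}>0$ is equivalent to $Z<\infty$. We write $A_t=e^{itH}Ae^{-itH}$.

Measure the four commuting observables $Q$ at times $0$ and $t$. The *full counting statistics* $\mathbb P_{t,M}$ is the law on $\mathbb R^4$ of the increment divided by $t$. If $d$ has this law, then $\boldsymbol\beta\cdot d$ is the mean entropy production rate.

With $\|X\|_p^p=\operatorname{tr}|X|^p$, the entropic functionals are
$$e_{p,t,M}(\alpha)=\begin{cases}\log\big\|\omega^{\alpha/p}e^{-itH}\omega^{(1-\alpha)/p}\big\|_p^p,&0<p<\infty,\\[1mm] \log\big(Z^{-1}\operatorname{tr}e^{-(1-\alpha)S-\alpha S_t}\big),&p=\infty.\end{cases}$$
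The case $p=2$ gives $\log\int e^{-\alpha t\boldsymbol\beta\cdot d}\,\mathrm d\mathbb P_{t,M}$, and $p=\infty$ is the variational functional. All operators preserve the finite dimensional eigenspaces of $N$. Hence, by the Araki–Lieb–Thirring inequality, $e_{p,t,M}(\alpha)$ decreases in $p\in\,]0,\infty]$ (see [JOPP]).

### 1.2 Thermodynamic limit

In our main results $t\to\infty$, and $M=M(t)$ is any function with $M/t\to\infty$. This includes the usual order of limits, in which one first takes an upper or lower limit as $M\to\infty$. The following proposition reduces the problem to $M_R=\lfloor Rt\rfloor$.

**Proposition 1.1.** *There are constants $K_R$, with $K_R/R\to\infty$ as $R\to\infty$, such that the following holds for large $t$, uniformly in $M\ge M_R$.*

1. *Given $\alpha$ and $p$, if $R$ is large then $e_{p,t,M}(\alpha)=e_{p,t,M_R}(\alpha)+O(1)$.*
2. *If $R$ is large and $A\subset A'$ are concentric cubes of different sizes, then*
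$$\mathbb P_{t,M}(A)\le C\,\mathbb P_{t,M_R}(A')+Ce^{-2K_Rt}.$$
*The same holds with $M$ and $M_R$ exchanged.*

### 1.3 Bethe ansatz preliminaries

For functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ we write $\langle f\rangle=\int f\,\mathrm dk/2\pi$ and $f^\pm=\max(\pm f,0)$. The one-particle energy, the velocity and the scattering shift are
$$E(k)=-2\cos k,\qquad v(k)=2\sin k,\qquad \varphi(k)=\frac{1-q^2}{1-2q\cos k+q^2}>0 .$$
Let $Tf(k)=\langle\varphi(k-\cdot)f\rangle$, so that $Te^{imk}=q^{|m|}e^{imk}$.

The reservoirs enter through the Yang–Yang equations [YY, Po]. For each index $l,r$ these read
$$\varepsilon=w-TL,\qquad L=\log(1+e^{-\varepsilon}),\qquad w=\beta E+\nu. \tag{1}$$
The occupation functions of the reservoirs are $n_{l/r}=(1+e^{\varepsilon_{l/r}})^{-1}$.

A real function $J\in L^2(\mathbb T)$ is an *admissible current* if, almost everywhere, it lies between $0$ and
$$u=v+TJ .$$
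Then $J=n_Ju$ with $0\le n_J\le1$. We call $J$ *regular* if $n_J$ can be chosen with $\langle n_J\rangle<1$. The functions
$$J_j(k)=j+j_c\sin k,\qquad j\in\mathbb R,$$
are admissible, with $u=J_j$.

Let $h(x|y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$. For admissible $J$ define
$$I(J)=\big\langle u^+h(n_J|n_l)+u^-h(n_J|n_r)\big\rangle, \tag{2}$$
$$d(J)=\big(-\langle EJ\rangle,-\langle J\rangle,\langle EJ\rangle,\langle J\rangle\big),\qquad \sigma(J)=\boldsymbol\beta\cdot d(J)=\langle(w_r-w_l)J\rangle .$$

**Proposition 1.2.**

1. *Equation (1) has a unique continuous solution. It is even, and $\langle\log n_{l/r}\rangle=-\nu_{l/r}$.*
2. *Every admissible $J$ is regular or equal to some $J_j$. If $|\langle J\rangle|\ge j_c$, then $J=J_{\langle J\rangle}$. For $j\ge j_c$ one has $I(J_j)=\nu_lj$ and $I(J_{-j})=\nu_rj$.*
3. *If $|j|\le j_c$, there are regular currents along which $(d,I)\to(d(J_j),I(J_j))$.*
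4. *The admissible currents with $|\langle J\rangle|\le C$ form a weakly compact subset of $L^2$, on which $I$ is weakly lower semicontinuous.*
5. *If $J$ is admissible, so is $\tilde J(k)=-J(-k)$, and $I(\tilde J)=I(J)+\sigma(J)$.*
6. *$I$ has exactly one zero $J_+$. It is regular, and it is the unique solution of*
$$J_+=(v+TJ_+)^+\,n_l-(v+TJ_+)^-\,n_r. \tag{3}$$

### 1.4 The large time limit: Entropic functionals

Set
$$B(j)=\sup_{z\ge0}\,(z|j|-j_c\sinh z),\qquad \gamma(\alpha)=\big|\alpha-\tfrac12\big|\,|\nu_r-\nu_l|-\tfrac12(\nu_l+\nu_r).$$
The function $B$ vanishes exactly on $[-j_c,j_c]$. For $d\in\mathbb R^4$ and $0\le p<\infty$ let
$$\mathcal I_p(d)=\min\{I(J): J\text{ admissible},\ d(J)=d\}+pB(d_4),$$
with $\min\emptyset=\infty$.

**Theorem 1.3.** *Let $q\in[0,1[$ and $\boldsymbol\beta\in\,]0,\infty[^4$ be arbitrary, and let $t\to\infty$ with $M/t\to\infty$.*

1. *For all $\alpha\in\mathbb R$ and $p\in\,]0,\infty]$ the limit $e_{p,+}(\alpha)=\lim t^{-1}e_{p,t,M}(\alpha)$ exists. It is given by*
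$$e_{\infty,+}(\alpha)=\max\big\{-\alpha\sigma(J)-I(J): J\text{ admissible},\ |\langle J\rangle|\le j_c\big\}, \tag{4}$$
$$e_{p,+}(\alpha)=\max\Big\{e_{\infty,+}(\alpha),\ p\,j_c\sinh\frac{\gamma(\alpha)}p\Big\},\qquad p<\infty. \tag{5}$$
2. *The measures $\mathbb P_{t,M}$ satisfy the large deviation principle on $\mathbb R^4$, with speed $t$ and good rate function $\mathcal I_2$.*

**Corollary 1.4.**

1. *(Entropic identity.) The value $e_{p,+}(\alpha)$ is independent of $p$ if and only if $\gamma(\alpha)\le0$. This always holds for $\alpha\in[0,1]$. It holds for all real $\alpha$ if and only if $\nu_l=\nu_r$.*
2. *(Phase transition.) If $\nu_l\ne\nu_r$, then $e_{2,+}$ is not real-analytic on $\mathbb R$.*
3. *(Fluctuation theorem.) The mean entropy production rate satisfies the large deviation principle on $\mathbb R$, and its rate function obeys $\mathbb I(-s)=\mathbb I(s)+s$. Moreover, $e_{p,+}(\alpha)=e_{p,+}(1-\alpha)$.*
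4. *(Steady fluxes.) One has $\omega(Q_t-Q)/t\to d(J_+)$. If $(\beta_l,\nu_l)\ne(\beta_r,\nu_r)$, then the entropy production $\sigma(J_+)$ is strictly positive and $e_{p,+}<0$ on $]0,1[$.*

### 1.5 Remarks

Equation (3) is the prediction of generalized hydrodynamics [CDY, BCDF]. The functional (2) is what the prescription of ballistic macroscopic fluctuation theory [DPSY] gives, most directly in the form of [KUSD]. That prescription assumes Bernoulli statistics for the initial profile in free coordinates, and deterministic Euler evolution of atypical profiles. Here we derive the result from the Hamiltonian.

The free coordinates are those of [DSY], and our equation (11) is a form of the fixed point equation of [HD]. Their relation to the stationary points of Bethe wave packets was described in [DH]. A large deviation proof of the Yang–Yang equilibrium theory of the continuum Bose gas was given in [DLP].

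The main new step is Proposition 2.5, a selection rule whose error is smaller than any exponential in $t$. At this precision we can count the singular values of $e^{-itH}$ between spectral subspaces of $Q$. That count determines all the functionals at once.

The term $pB$ has no counterpart in the hydrodynamic prescription. The particle current through the junction is an operator of norm at most $j_c$, yet two measurements can record a larger mean current. They do so when the sites $0$ and $1$ hold of order $t$ particles and behave as a Josephson junction. Thus an interacting homogeneous chain can violate the entropic identity with no scatterer at the junction.

The model is not quasi-free, but its integrability is essential to the proof. We do not treat the directly quantized functionals $\mathrm{ES}_t$ and $\mathrm{GC}_t$ of [JLP], so "entropic identity" refers here to the family $e_{p,+}$.

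### 1.6 Examples

*The phase model.* For $q=0$ one has $u=v+\langle J\rangle$. The steady particle current is then the solution of the scalar equation
$$j=\langle(v+j)^+n_l-(v+j)^-n_r\rangle .$$

*Comparison with the XY chain.* If $T$ is replaced by $0$, the maximization in (4) decouples in $k$. It yields the reflectionless formula of [JLP], with $w_{l/r}$ in place of $\beta_{l/r}E$.

## 2 Proofs

A family of numbers, vectors or operators is *negligible* if its norm is $O(e^{-Kt})$ for every $K$. The infinite chain is always considered on sectors with finitely many particles.

### 2.1 The Hall–Littlewood transformation

The $N$-particle space of the infinite chain has the orthonormal basis $|x\rangle$, $x_1\le\dots\le x_N$. Let $m_y$ be the multiplicity of $y$ in $x$, and $[m]!=[1]\cdots[m]$. Define a contraction into $\ell^2(\mathbb Z^N)$ by
$$\iota|x\rangle=\Big(\prod_y[m_y]!\Big)^{-1/2}\delta_x .$$
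Functions of $k\in\mathbb T^N$ act as Fourier multipliers, with $\hat\delta_x=e^{-ik\cdot x}$. Let $\mathcal A$ be the projection onto antisymmetric functions, and set
$$\Theta(k)=\sum_{i<j}\Big(k_j+\sum_{m\ge1}\frac{q^m}m\sin m(k_j-k_i)\Big).$$

**Proposition 2.1** ([DE]). *The operator $W=\sqrt{N!}\,\mathcal Ae^{-i\Theta}\iota$ is unitary onto $\operatorname{Ran}\mathcal A$, and $WHW^*=\sum_jE(k_j)$.*

This is the result of [DE, Sections 5 and 6] in a different gauge. With $z_j=e^{-ik_j}$, it is shown there that the Hall–Littlewood functions
$$\Big(\prod_y[m_y]!\Big)^{-1/2}\sum_{\pi\in S_N}\pi\Big(z^x\prod_{i<j}\frac{z_j-qz_i}{z_j-z_i}\Big)$$
diagonalize $H$. They form an orthonormal basis of the symmetric functions for the weight $\frac1{N!}\prod_{i<j}\big|\frac{z_j-z_i}{z_j-qz_i}\big|^2$. Multiplication by $(N!)^{-1/2}\prod_{i<j}\frac{z_j-z_i}{|z_j-qz_i|}$ turns them into $W|x\rangle$. For $q=0$, $W$ is simply the substitution $x_j\mapsto x_j+j-1$.

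By compression, the Hamiltonian of any interval has norm at most $2N$ on $N$-particle vectors.

For $\tau\in\{0,1\}$, the operator $We^{i\tau tH}$ is obtained from $W$ by replacing $\Theta$ with $\Theta_\tau=\Theta-\tau t\sum_jE(k_j)$. Differentiation gives
$$\partial_j\Theta_\tau=\sum_{i<j}\varphi(k_j-k_i)-\frac12\sum_{i\ne j}\big(\varphi(k_j-k_i)-1\big)-\tau t\,v(k_j). \tag{6}$$

### 2.2 Basic estimates and the thermodynamic limit

Let $U=e^{it(H_l+H_r)}e^{-itH}$.

**Lemma 2.2.** *The following bounds are uniform in $M\le\infty$.*

1. *If $Q'$ is obtained from $Q$ by deleting at most two bonds, then $\|e^{z\cdot Q}e^{-z\cdot Q'}\|\le C(z)$ for $z\in\mathbb R^4$.*
2. *One has $\|e^{z\cdot Q}U^{\pm1}e^{-z\cdot Q}\|\le e^{C(z)t}$. For real $z$, $\|e^{zN_r}Ue^{-zN_r}\|\le e^{tj_c\sinh|z|}$.*
3. *If $R$ and $t$ are large and $M\ge M_R$, replacing $M$ by $M_R$ changes $U$ and $Q_t-Q$ by at most $e^{-K_Rt}$ in norm. Here $K_R/R\to\infty$.*

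**Proof.** We use Araki's argument [Ar]. Let $G$ be a sum of bond terms of norm at most $g$, and let $A$ be supported on a bond. In $\mathrm{ad}_G^m(A)$, at most $\binom mi2^i(i+1)^{m-i}$ nested commutators enlarge the support exactly $i$ times. Summing over $i$ and $m$ gives
$$\|e^GAe^{-G}\|\le\exp(2g+4ge^{2g})\|A\| .$$
Gronwall's inequality, applied to $e^{sz\cdot Q}e^{-sz\cdot Q'}$, now gives (1).

Next, $e^{z\cdot Q}He^{-z\cdot Q}=H_l+H_r+e^{z\cdot Q}Ve^{-z\cdot Q}$ has an anti-Hermitian part of norm at most $C(z)$. For the weight $e^{zN_r}$ this part is $\sinh z\,(b_0^*b_1-b_1^*b_0)$, of norm at most $j_c\sinh|z|$. This proves (2).

Finally, $U$ is generated by the decoupled evolution of $V$, and $Q_t-Q$ is the time integral of bounded local fluxes. Up to time $t$, the Lieb–Robinson bound [LR, NSY] shows that the change of volume affects these evolved local operators by at most $C(Ct)^{M_R-2}/(M_R-2)!$. This proves (3). ∎

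We use such bounds through Chebyshev's inequality, as in [AKL]. If $A,A'$ are self-adjoint and $\|e^{zA}Xe^{-zA'}\|\le C(z)$ for all real $z$, then
$$\mathbf 1(A\ge s+\epsilon t)\,X\,\mathbf 1(A'\le s)\quad\text{and}\quad\mathbf 1(A\le s)\,X\,\mathbf 1(A'\ge s+\epsilon t)\quad\text{are negligible}. \tag{7}$$

Vectors $\psi_t$ of norm at most one are *concentrated at* $a\in\mathbb R^4$ if $\mathbf 1(|Q/t-a|>\epsilon)\psi_t$ is negligible for every $\epsilon>0$. By (7), deleting two bonds from $Q$ does not affect this property.

**Proof of Proposition 1.1.** Let $Q'$ and $\omega'$ be obtained by deleting the two bonds that leave $[-M_R,M_R]$. Let $U'$ be the operator $U$ of this smaller box. By Lemma 2.2, $\|\omega^z\omega'^{-z}\|\le C(z)$ for real $z$.

(1) Let $p<\infty$ and $z=\alpha/p$. Lemma 2.2 and the three lines theorem give
$$\|\omega^z(U-U')\omega^{-z}\|\le e^{(C-K_R/2)t},\qquad\|\omega^zU^{-1}\omega^{-z}\|\le e^{Ct},$$
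with $C$ independent of $R$. For large $R$ we may therefore replace $U$ by $U'$ in $\|\omega^zU\omega^{1/p-z}\|_p$, at the cost of a factor $1+o(1)$. We may then replace $\omega$ by $\omega'$, at the cost of a bounded factor. The resulting expression factorizes, and the exterior factor equals one.

For $p=\infty$, the operator $S+\alpha(S_t-S)$ differs by $O(1)$ from the sum of its version in the smaller box and the exterior part of $\boldsymbol\beta\cdot Q'$. The claim follows.

(2) In the Hilbert–Schmidt space, $\mathbb P_{t,M}$ is the spectral measure of $[Q,\cdot\,]/t$ for the vector $U\omega^{1/2}$. Likewise $\mathbb P_{t,M_R}$ is that of $[Q',\cdot\,]/t$ for $U'\omega'^{1/2}$. Right multiplication by $\omega'^{-1/2}\omega^{1/2}$ maps the second vector to within $e^{-K_Rt}$ of the first. By Lemma 2.2 (1), this map and its inverse satisfy the hypothesis of (7) for each component of the two commutators. This proves (2). ∎

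### 2.3 Admissible currents

**Proof of Proposition 1.2.** (1) The map $\varepsilon\mapsto w-TL$ preserves order, and $w$ is a supersolution. It maps $\underline\varepsilon=\beta E/(1-q)-C$ to $\underline\varepsilon+\nu-T\log(1+e^{\underline\varepsilon})$. So $\underline\varepsilon$ is a subsolution for large $C$, and monotone iteration gives a solution.

Uniqueness, and hence evenness, follows from $|\mathrm dL/\mathrm d\varepsilon|<1$. Finally, $-\log n=\varepsilon+L=w+(1-T)L$ has mean $\nu$.

(2) If $J$ is not regular, then $J=u$, so $(1-T)J=v$ and $J=J_j$ for some $j$.

Now let $j=\langle J\rangle\ge j_c$ and $f=J-J_j$. Then $f=Tf-(u-J)$. Where $f>0$ we have $J>0$, hence $u\ge J$. Therefore $f^+\le Tf^+$. The two sides have the same mean, so they are equal and $f^+$ is constant. Since $\langle f\rangle=0$, we get $f=0$.

The case $j\le-j_c$ is symmetric. The values of $I$ follow from (1).

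(3) Let $k_0$ be a zero of $J_j$. Put
$$n=\mathbf 1(|k-k_0|>\delta),\qquad u=(1-Tn)^{-1}v,\qquad J=nu .$$
The inverse exists because $\varphi>0$, and $J$ is regular.

With $g=u-J$ we have $(1-T)u=v-Tg$. Hence $\langle g\rangle=0$, so $u$ vanishes somewhere within $\delta$ of $k_0$. Also, $u-j_c\sin k$ is uniformly within $C\|g\|_1\le C\delta\|u\|_\infty$ of a constant. Together these facts give $u\to J_j$ uniformly as $\delta\to0$. Dominated convergence finishes the proof.

(4) Admissibility gives $\langle J(u-J)\rangle\ge0$, that is, $\langle J(1-T)J\rangle\le\langle vJ\rangle$. Hence $\|J-\langle J\rangle\|_2\le\|v\|_2/(1-q)$.

Extend $I$ by $+\infty$ to non-admissible $J$. Then
$$I(J)=\sup_{f\in L^\infty}\big\langle fJ-u^+\log(1-n_l+n_le^f)-u^-\log(1-n_r+n_re^{-f})\big\rangle .$$
Since $T$ is compact, each term is weakly continuous on bounded sets. Also, $I$ is bounded on bounded sets of admissible currents, so their weak limits are admissible. Both claims follow.

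(5) We have $\tilde u(k)=-u(-k)$, and $h(x|n_r)-h(x|n_l)=x(\varepsilon_r-\varepsilon_l)+L_r-L_l$. Hence, by (1),
$$I(\tilde J)-I(J)=\langle J(\varepsilon_r-\varepsilon_l)+u(L_r-L_l)\rangle=\sigma(J)+\langle v(L_r-L_l)\rangle .$$
The last term vanishes by parity.

(6) The equation $I(J)=0$ is equivalent to (3). The right side of (3) is a contraction in $L^\infty$, because $\max n_{l/r}<1$. ∎

### 2.4 Localization in phase space

Throughout this section $N\le Dt$, with $D$ fixed. The coherent states
$$g_{y,\kappa}(x)=(\pi t)^{-1/4}e^{-(x-y)^2/2t+i\kappa x},\qquad(y,\kappa)\in\mathbb R\times\mathbb T,$$
resolve the identity of $\ell^2(\mathbb Z)$ for the measure $\mathrm dy\,\mathrm d\kappa/2\pi$. Pairing with their tensor products defines an isometry $\mathcal C$ from $\ell^2(\mathbb Z^N)$ to $L^2((\mathbb R\times\mathbb T)^N)$. Explicitly,
$$\mathcal C\phi(y,\kappa)=(\pi t)^{-N/4}\,\mathbb E\big[e^{ik\cdot y}\hat\phi(\kappa+k)\big], \tag{8}$$
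where the $k_j$ are independent centered Gaussians of variance $1/t$. By Plancherel's theorem, the $\kappa$-marginal of $|\mathcal C\phi|^2$ is $|\hat\phi|^2$ convolved with independent Gaussians of variance $1/2t$.

We write $\mathrm{ex}_R(x)=\sum_j(|x_j|-Rt)^+$.

**Lemma 2.3.**

1. *There is a constant $C_1$ with the following property. Up to negligible operators, $W$ and $W^*$ map vectors supported in $[-Rt,Rt]^N$ to vectors supported in $\{\mathrm{ex}_{R+C_1}\le t^{3/2}\}$.*
2. *Restrict the kernel of $\mathcal Ce^{-i\Theta_\tau}$ to the points $(y,\kappa;x)$ that violate*
$$|y-x-\nabla\Theta_\tau(\kappa)|_1\le t^{15/8}. \tag{9}$$
*For large $t$, the resulting operator has norm at most $e^{-t^{3/2}}$.*

**Proof.** By (6), on a fixed strip $|\operatorname{Im}k_j|\le\delta_0$ we have
$$|\partial_j\Theta_\tau|\le C_1t,\qquad \sum_i|\partial_i\partial_j\Theta_\tau|\le Ct .$$

(1) In the Fourier integral for the kernel of $e^{-i\Theta}$, shift $k_j$ by $i\delta_0\operatorname{sgn}(y_j-x_j)$ whenever $|y_j-x_j|>C_1t$. This bounds the kernel by $\exp(-\delta_0\,\mathrm{ex}_{C_1}(y-x))$. Its sum over $\{\mathrm{ex}_{C_1}>t^{3/2}\}$ is at most $t^{Ct}e^{-\delta_0t^{3/2}/2}$. This remains negligible after multiplication by $\sqrt{N!}$.

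(2) Let $\Delta=y-x-\nabla\Theta_\tau(\kappa)$ and $\xi_j=\operatorname{sgn}\Delta_j$. Use (8) with $\hat\phi=e^{-ik\cdot x-i\Theta_\tau}$, and shift $k$ to $k+i\delta\xi$. The Gaussian density grows by the factor $e^{tN\delta^2/2}$, and
$$\operatorname{Im}\Theta_\tau(\kappa+k+i\delta\xi)\le\delta\,\xi\cdot\nabla\Theta_\tau(\kappa)+Ct\delta|k|_1+CtN\delta^2 .$$
Since $\mathbb Ee^{Ct\delta|k|_1}\le2^Ne^{C^2tN\delta^2/2}$, the kernel is bounded by
$$2^N\exp(C\delta^2t^2-\delta|\Delta|_1).$$
Take $\delta=t^{-1/4}$. Schur's test bounds the norm of the restricted operator by $t^{Ct}\exp(Ct^{3/2}-t^{13/8}/2)$. ∎

We now choose a basis adapted to phase space. Let $\ell=\lfloor t^{1/4}\rfloor$. The vectors
$$\chi_{y,k}(x)=\ell^{-1/2}e^{ikx}\mathbf 1(y\le x<y+\ell),\qquad y\in\ell\mathbb Z,\quad k\in(2\pi/\ell)\mathbb Z/2\pi\mathbb Z,$$
form an orthonormal basis of $\ell^2(\mathbb Z)$. We identify a finite set $\eta$ of labels $(y,k)$ with its normalized Slater determinant, and we put
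$$\mu_\eta=t^{-1}\sum_{(y,k)\in\eta}\delta_{(y/t,k)} .$$
For fixed $R'$, let $\mathcal G_t$ be the set of $\eta$ with $|\eta|\le Dt$ whose positions satisfy $\mathrm{ex}_{R'}\le2t^{3/2}$.

A *profile* is a compactly supported function $0\le n(y,k)\le1$, identified with the measure $n\,\mathrm dy\,\mathrm dk/2\pi$. Its entropy is
$$s(n)=-\Big\langle\int\big(n\log n+(1-n)\log(1-n)\big)\mathrm dy\Big\rangle .$$

**Lemma 2.4.**

1. *One has $|\mathcal G_t|\le e^{Ct}$. Every sequence $\mu_{\eta_t}$ with $\eta_t\in\mathcal G_t$ has a subsequence converging weakly to a profile.*
2. *If $\mathcal F_t\subset\mathcal G_t$ and $|\mathcal F_t|\ge e^{ts_0}$ along a sequence, then some limit profile of the sets $\mathcal F_t$ has $s(n)\ge s_0$.*
3. *For every profile $n$, and for $D,R'$ large, there are sets $\mathcal F_t\subset\mathcal G_t$ with $|\mathcal F_t|\ge e^{ts(n)-o(t)}$ on which $\mu_\eta\to n$ uniformly. Their labels may be taken in $|y|\le R't$.*
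4. *If $\mu_{\eta_t}\to n$, then $\mathcal C\eta_t$ is negligible outside the set where $t^{-1}\sum_j\delta_{(y_j/t,\kappa_j)}$ lies in a given neighbourhood of $n$.*

**Proof.** Each cell of length $\ell$ has $\ell$ labels. So an element of $\mathcal G_t$ has $O(t^{3/4})$ labels with $|y|>R't$, and there are $e^{o(t)}$ ways to choose them. A macroscopic rectangle of measure $m$ contains $tm+o(t)$ labels. This gives (1).

Partition $[-R',R']\times\mathbb T$ into rectangles. By Stirling's formula, the number of $\eta$ with prescribed occupation fractions is $e^{ts(\bar n)+o(t)}$, where $\bar n$ is the corresponding step function. If $\bar n$ is the average of $n$ on the rectangles, then $s(\bar n)\downarrow s(n)$ under refinement. Compactness gives (2), and a diagonal choice gives (3).

For (4), let $f$ be bounded and Lipschitz, and set
$$A=\int e^{f(y/t,\kappa)}|g_{y,\kappa}\rangle\langle g_{y,\kappa}|\,\frac{\mathrm dy\,\mathrm d\kappa}{2\pi}.$$
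Since $1\ll\ell\ll t$, we have $\langle\chi_{y,k},A\chi_{y,k}\rangle=e^{f(y/t,k)}+o(1)$ uniformly in the label. Hadamard's inequality gives
$$\int|\mathcal C\eta|^2e^{\sum_jf(y_j/t,\kappa_j)}=\det\big(\langle\chi,A\chi'\rangle\big)_{\chi,\chi'\in\eta}\le e^{t\mu_\eta(f)+o(t)} .$$
Apply this to arbitrarily large multiples of $\pm f$, and use Chebyshev's inequality. ∎

For a profile $n$, let
$$\rho=\int n\,\mathrm dy,\qquad c=\tfrac12\big(T\rho-\langle\rho\rangle\big).$$
Given a function $Y$ on $\mathbb T$, put
$$\rho_l(k)=\int_{-\infty}^{Y(k)}n(y,k)\,\mathrm dy,\qquad\rho_r=\rho-\rho_l,\qquad\lambda_{l/r}=R+T\rho_{l/r}. \tag{10}$$
We call $Y$ a *cut of $n$ at $(X,\tau)$* if
$$Y=X-\tau v-c+T\rho_l. \tag{11}$$
The *charge* of the cut is $(\langle E\rho_l\rangle,\langle\rho_l\rangle,\langle E\rho_r\rangle,\langle\rho_r\rangle)$.

Let $Q^X$ be the vector $Q$ of the infinite chain, divided at a site $Xt+O(1)$ instead of $0$.

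**Proposition 2.5 (Selection rule).** *Along a sequence $t\to\infty$, let $\eta_t\in\mathcal G_t$ satisfy $\mu_{\eta_t}\to n$, and let $\psi_t$ be concentrated at $a$ for $Q^X$. Suppose that, for some constant $K$,*
$$|\langle\eta_t,We^{i\tau tH}\psi_t\rangle|\ge e^{-Kt}.$$
*Then $n$ has a cut $Y$ at $(X,\tau)$ with charge $a$.*

*If moreover $X=\tau=0$ and $\psi_t$ has no particle outside $[-Rt,Rt]$, then $n$ is supported in $\{Y-\lambda_l\le y\le Y+\lambda_r\}$.*

**Proof.** At the cost of a polynomial factor, we may assume that $\psi_t$ has $N=|\eta_t|$ particles, of which exactly $m$ lie to the left of the division. Concentration forces $m/t\to a_2$ and $(N-m)/t\to a_4$. Set
$$\Phi=\sqrt{m!(N-m)!}\;(\mathcal A\otimes\mathcal A)\,e^{-i\Theta_\tau}\iota\psi_t,$$
where the first $m$ and the last $N-m$ variables are antisymmetrized separately. The overlap in the statement equals $\binom Nm^{1/2}\langle\eta_t,\Phi\rangle$. Hence
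$$|\langle\mathcal C\eta_t,\mathcal C\Phi\rangle|\ge e^{-Ct}. \tag{12}$$

Embed each half of the chain in its own copy of the infinite chain. The part of $\Theta_\tau$ that couples the two groups of variables is symmetric within each group. So $\hat\Phi$ is a unimodular function times the Fourier transform of $(W\otimes W)\psi_t$. In particular $\|\Phi\|\le1$.

In each copy, the half-chain Hamiltonian is obtained from the full one by deleting a bond. By (7) and Proposition 2.1, the sums
$$t^{-1}\sum_{j\le m}E(k_j),\qquad t^{-1}\sum_{j>m}E(k_j)$$
are therefore within any fixed $\epsilon$ of $a_1$ and $a_3$, outside a set of negligible $|\hat\Phi|^2$-measure. The same holds for the $\kappa_j$ under $|\mathcal C\Phi|^2$. Indeed, the added Gaussian noise has $\ell^1$-norm larger than $\epsilon t$ with probability at most $2^Ne^{-\epsilon^2t^2/D}$.

By Lemma 2.3 (2), $\mathcal C\Phi$ is also negligible outside the set of points which, after a permutation within each group, satisfy (9) for some $x$ in the support of $\psi_t$.

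By (12) and the Cauchy–Schwarz inequality, these two sets and the set in Lemma 2.4 (4) have a common point for large $t$. A diagonal argument thus yields points $(y,\kappa)$ and configurations $x$ in the support of $\psi_t$ such that:

- (9) holds;
- the two energy sums, evaluated at $\kappa$, tend to $a_1$ and $a_3$;
- the empirical measure of the $(y_j/t,\kappa_j)$ tends to $n$.

Along a subsequence, the empirical measures of the two groups converge to $\mu_l$ and $\mu_r$, with $\mu_l+\mu_r=n$. Let $\rho_l$ be the density of the $k$-marginal of $\mu_l$, and define $Y$ by (11). Since $\varphi>0$, formula (6) gives, uniformly in $j$,
$$x_j+\partial_j\Theta_\tau(\kappa)\ \begin{cases}\le tY(\kappa_j)+o(t),&j\le m,\\ \ge tY(\kappa_j)-o(t),&j>m.\end{cases}$$
By (9), $\mu_l$ lives on $\{y\le Y\}$ and $\mu_r$ on $\{y\ge Y\}$. The graph of $Y$ is a null set for $n$, so $\mu_l=n\mathbf 1(y\le Y)$. Thus $Y$ is a cut with charge $a$.

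In the last case of the statement, $|x_j|\le Rt$. Then (6) and (9) give in the same way $-R-c\le y\le R-c+T\rho$ on the support of $n$. This is the asserted strip. ∎

### 2.5 Counting singular values

From now on $\Lambda=[-M_R,M_R]$ with $R$ large. Unmarked operators refer to $\Lambda$, and the superscript $\infty$ refers to the infinite chain. Let $P_a$ be the spectral projection of $Q/t$ on the cube with center $a$ and half-side $\delta\le1$. Set $\wp=\langle L_l+L_r\rangle$.

Suppose that $n$ has a cut $Y$ at $(0,0)$ with charge $a$, and is supported in $\{Y-\lambda_l\le y\le Y+\lambda_r\}$. Then
$$s(n)=\boldsymbol\beta\cdot a+R\wp-\Big\langle\int_{Y-\lambda_l}^Yh(n|n_l)\,\mathrm dy+\int_Y^{Y+\lambda_r}h(n|n_r)\,\mathrm dy\Big\rangle. \tag{13}$$
Indeed, $h(n|n_l)=n\log n+(1-n)\log(1-n)+n\varepsilon_l+L_l$. By (1) and (10),
$$\langle\varepsilon_l\rho_l+L_l\lambda_l\rangle=\langle w_l\rho_l\rangle+R\langle L_l\rangle,$$
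and the same holds on the right.

**Proposition 2.6.** *Let $a,a'\in\mathbb R^4$ and $\vartheta<\mathcal I_0(a'-a)$. For small $\delta$ and large $t$, the operator $P_{a'}UP_a$ is within $2e^{-K_Rt}$ in norm of an operator of rank at most $e^{t(\boldsymbol\beta\cdot a+R\wp-\vartheta)}$.*

**Proof.** Embed the box in the infinite chain, with no particle outside. Let $P'$ be the spectral projection of $Q^\infty/t$ on the cube with center $a'$ and half-side $2\delta$. By (7), $P_{a'}(1-P')$ is negligible.

Choose $D$ and $R'$ large. By Lemma 2.2 (3) and Lemma 2.3 (1), $P_{a'}UP_a$ agrees, up to $e^{-K_Rt}$ and a negligible error, with a contraction times
$$\sum_{\eta\in\mathcal G_t}\big|P'e^{-itH^\infty}W^*\eta\big\rangle\big\langle P_aW^*\eta\big| .$$
Discard the terms in which one of the two vectors has norm less than $e^{-Kt}$. Since $|\mathcal G_t|\le e^{Ct}$, the total error is below $2e^{-K_Rt}$ if $K$ is a large constant.

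Suppose that, along sequences $\delta\to0$ and $t\to\infty$, the number of remaining terms exceeds the stated rank. By Lemma 2.4 (2), they have a limit profile $n$ with
$$s(n)\ge\boldsymbol\beta\cdot a+R\wp-\vartheta .$$
Apply Proposition 2.5 to each of the two vectors, after normalization. We obtain a cut $Y$ at $(0,0)$ with charge $a$, for which (13) holds. We also obtain a cut $Y'$ at $(0,1)$ with charge $a'$ and left density $\rho_l'$.

Put $J=\rho_l-\rho_l'$. Subtracting the two equations (11) gives
$$Y-Y'=v+TJ=u,\qquad J=\int_{Y-u}^Yn\,\mathrm dy .$$
So $J$ is admissible, and $d(J)=a'-a$.

Since $-\rho_r\le J\le\rho_l$ and $R\ge2$, we have $-\lambda_r\le u\le\lambda_l$. In (13), keep only the integral between $Y-u$ and $Y$, and apply Jensen's inequality. This gives
$$s(n)\le\boldsymbol\beta\cdot a+R\wp-I(J).$$
Hence $I(J)\le\vartheta$, a contradiction. ∎

**Proposition 2.7.** *Let $J$ be regular and $R$ large. There is $a\in\mathbb R^4$ such that, for every $\delta>0$, each of the following numbers is at least $e^{t(\boldsymbol\beta\cdot a+R\wp-I(J))-o(t)}$:*

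1. *the number of singular values $\ge1/2$ of $P_{a+d(J)}UP_a$;*
2. *the number of eigenvalues $\le t(\boldsymbol\beta\cdot a+\alpha\sigma(J)+\delta)$ of $(1-\alpha)S+\alpha S_t$.*

**Proof.** Since $\max n_{l/r}<1$, a Neumann series solves the linear equations
$$\lambda_{l/r}=R+T\rho_{l/r},\qquad\rho_l=n_l\lambda_l+(n_J-n_l)u^+,\qquad\rho_r=n_r\lambda_r+(n_J-n_r)u^- .$$
For $R\ge2\|u\|_\infty$ it gives $\lambda_{l/r}\ge|u|$. Compute $c$ from $\rho=\rho_l+\rho_r$, and set $Y=T\rho_l-c$. Define a profile $n$ to be:

- $n_J$ between $Y-u$ and $Y$;
- $n_l$ on the rest of $[Y-\lambda_l,Y]$;
- $n_r$ on the rest of $[Y,Y+\lambda_r]$;
- zero elsewhere.

Then $Y$, $Y-u$, $Y-\lambda_l$ and $Y+\lambda_r$ are cuts at $(0,0)$, $(0,1)$, $(-R,0)$ and $(R,0)$, respectively. If $a$ is the charge of the first, the second has charge $a'=a+d(J)$. By (13),
$$s(n)=\boldsymbol\beta\cdot a+R\wp-I(J).$$

These cuts are unique. Indeed, the difference $f$ of two cuts at the same point satisfies $|f|\le T(\bar n|f|)$, where $\bar n=\max(n_J,n_l,n_r)$. Regularity gives $\max T\bar n<1$, so $f=0$.

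Take $\mathcal F_t$ from Lemma 2.4 (3), and let $\phi=W^*\eta$ with $\eta\in\mathcal F_t$. We claim that, for each of the four cuts, the law of $Q^X/t$ in the vector $e^{-i\tau tH^\infty}\phi$ concentrates at the charge of that cut, uniformly in $\eta$.

Suppose not. Since $Q^X/t$ is bounded, there is a sequence of cubes of side $1/t$ that carry weight at least $t^{-C}$ and converge to a different point. Proposition 2.5 then produces a second cut, which is impossible. This proves the claim.

The cuts at $\pm R$ show that the number $N_{\rm out}$ of particles outside $\Lambda$ satisfies $\|N_{\rm out}\phi\|=o(t)$. The same follows for the exterior energies. Now let the operators of $\Lambda$ act as the identity outside $\Lambda$. Using Lemma 2.2 (3), we obtain
$$\|(Q/t-a)\phi\|\to0,\qquad\|(Q_t/t-a')\phi\|\to0 .$$
Let $F$ be the spectral projection, in the Hilbert space of $\Lambda$, whose rank is the number in (1) or in (2). In both cases these limits give $\|F\phi\|\to1$.

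By Lemma 2.3 (1), with probability tending to one in the vector $\phi$,
$$\sum_j\operatorname{dist}(x_j,\Lambda)\le CtN_{\rm out}+t^{3/2}\le\epsilon t^2 .$$
An exterior configuration satisfying this bound is a pair of partitions of total size at most $\epsilon t^2$. There are at most $e^{C\sqrt\epsilon\,t}$ such pairs. Summing over the orthonormal vectors $\phi$ gives
$$(1-o(1))\,|\mathcal F_t|\le e^{C\sqrt\epsilon\,t}\operatorname{rank}F .$$
Since $\epsilon$ is arbitrary, the proposition follows. ∎

### 2.6 Tunnelling

Let $U^{(m)}=\sum_i\mathbf 1(N_r=i+m)\,e^{-itH}\,\mathbf 1(N_r=i)$.

**Proposition 2.8.** *If $j>j_c$, $m=\lfloor jt\rfloor$ and $p<\infty$, then*
$$\|U^{(m)}\omega^{1/p}\|_p^p\ge e^{-t(\nu_lj+pB(j))-o(t)} .$$
*The same holds for $U^{(-m)}$, with $\nu_r$ in place of $\nu_l$.*

**Proof.** By symmetry it suffices to treat $U^{(m)}$. Write $j=j_c\cosh z$ with $z>0$, so that $B(j)=zj-j_c\sinh z$.

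Enlarge the spaces at the sites $0$ and $1$ to $\ell^2(\mathbb Z)$, extending $b_0$ and $b_1$ by zero. A tilde means that $b_0$ and $b_1$ are replaced by $\sqrt{j_c/2}$ times the unitary shift. Then $\tilde H_l$, $\tilde H_r$ and $\tilde V$ commute, and
$$\tilde V=-\tfrac{j_c}2(\mathsf T+\mathsf T^*),$$
where the unitary $\mathsf T$ moves one particle from $0$ to $1$.

A subscript $z$ denotes conjugation by $e^{zN_r}$. Since $[m]$ converges exponentially fast, for small $\theta>0$ we have
$$\|(H_z-\tilde H_z)\phi\|\le C\big(\|e^{-\theta N_0}\phi\|+\|e^{-\theta N_1}\phi\|\big).$$
The same bound holds for $H_l-\tilde H_l$, without the last term.

Let $F=\mathbf 1(N_0\ge(j+\epsilon)t,\ N_1\ge\epsilon t)$, and let $\psi\in\operatorname{Ran}F$ be a unit vector. For $0\le s\le t$ set
$$\psi_s=e^{-sj_c\sinh z}\,e^{i(t-s)\tilde H_l}e^{-is\tilde H_r}e^{-is\tilde V_z}\psi .$$
Conjugation by $e^{-\theta N_0}$ turns $\tilde V_z$ into $\tilde V_{z+\theta}$, and conjugation by $e^{-\theta N_1}$ turns it into $\tilde V_{z-\theta}$. Bounding anti-Hermitian parts as in Lemma 2.2 (2), we get
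$$\log\|e^{-\theta N_0}\psi_s\|\le\theta\big((t-s)j_c+sj-(j+\epsilon)t\big)+C\theta^2t,$$
$$\log\|e^{-\theta N_1}\psi_s\|\le\theta\big(sj_c-sj-\epsilon t\big)+C\theta^2t .$$
Since $j>j_c$, both are at most $-\theta\epsilon t/2$ for small $\theta$. The same bound holds for $\log\|e^{-\theta N_0}e^{is\tilde H_l}\psi\|$.

The operators $e^{-sj_c\sinh z}e^{-isH_z}$ are contractions. Duhamel's formula, applied first to $H_l$ and then to $H_z$, therefore gives
$$\big\|\big(e^{-itH_z}e^{itH_l}-e^{-it\tilde H_r}e^{-it\tilde V_z}\big)F\big\|\le Ct\,e^{tj_c\sinh z-\theta\epsilon t/2}.$$

Extract the part that raises $N_r$ by $m$. This operation is an average of unitary conjugations multiplied by phases, so it does not increase the norm. With $\mathsf J_m$ the Bessel function, we obtain
$$\big\|\big(U^{(m)}e^{itH_l}-i^m\mathsf J_m(j_ct)\,e^{-it\tilde H_r}\mathsf T^m\big)F\big\|\le Ct\,e^{-tB(j)-\theta\epsilon t/2}.$$
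Debye's formula [Wa, §8.4] gives $\mathsf J_m(j_ct)=e^{-tB(j)+o(t)}$. Hence $U^{(m)}e^{itH_l}$ is bounded below by $e^{-tB(j)-o(t)}$ on $\operatorname{Ran}F$.

Let $\omega'$ be the state obtained by deleting the bonds $(-1,0)$ and $(1,2)$. It commutes with $F$, and under it $N_0$ and $N_1$ are independent geometric variables. Since $H_l$ commutes with $\omega$, Lemma 2.2 (1) gives
$$C\|U^{(m)}\omega^{1/p}\|_p^p\ge\|U^{(m)}e^{itH_l}F\omega'^{1/p}\|_p^p\ge e^{-ptB(j)-o(t)}\,e^{-t\nu_l(j+\epsilon)-t\nu_r\epsilon}.$$
Let $\epsilon\to0$. ∎

### 2.7 Main results

**Proof of Theorem 1.3.** We first work in $\Lambda$, with $p<\infty$. Set
$$\pi(a,a')=\|P_{a'}UP_a\,\omega^{1/p}\|_p^p .$$
For $p=2$ this is the probability that the two measurements fall in the two cubes.

*Step 1: truncation.* We have $Z\ge1$ and $\operatorname{tr}e^{-S+\min(\nu_l,\nu_r)N/2}\le e^{CRt}$. So we can choose $D=O(R)$ with
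$$\omega(N>Dt)\le e^{-Rt}.$$
On $\{N\le Dt\}$, the components of $Q/t$ are bounded by $2D$.

Upper bounds that hold for each pair $(a,a')$, with $\delta$ depending on the pair, can be summed over any compact set of pairs. To do so, take a finite subcover and a grid subordinate to it. Then use the quasi-triangle inequality for $\|\cdot\|_p$, and the fact that compressions decrease $\|\cdot\|_p$. We call this *summing over blocks*.

*Step 2: local upper bound.* We have $\operatorname{rank}P_a\le Ze^{t(\boldsymbol\beta\cdot a+C\delta)}$. Lemma 2.2 (2) gives
$$\|P_{a'}UP_a\|\le e^{-t(B(a_4'-a_4)-o_\delta(1))}.$$
Split the singular values of $P_{a'}UP_a$ at the rank given by Proposition 2.6. For $\vartheta<\mathcal I_p(a'-a)$, small $\delta$ and large $t$, this yields
$$\pi(a,a')\le Z^{-1}e^{t(R\wp-\vartheta)}+e^{-t(pK_R-1)}. \tag{14}$$

*Step 3: normalization.* Proposition 2.7 (2), with $J=J_+$ and $\alpha=0$, gives $Z\ge e^{tR\wp-o(t)}$.

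Suppose that $Z\ge e^{t(R\wp+\epsilon)}$ along a sequence. Summing (14) over blocks, with $p=2$ and $\vartheta=-\epsilon/2$, would show that a probability measure has total mass tending to zero. Hence
$$Z=e^{tR\wp+o(t)}.$$

*Step 4: local lower bound.* Let $J$ be regular, or let $J=J_j$ with $|j|>j_c$. Let $R$ be large and $\epsilon>0$. We claim that for all large $t$ there are cubes of half-side at most $\epsilon$, with $a'-a=d(J)$, such that
$$\pi(a,a')\ge e^{-t(I(J)+pB(\langle J\rangle)+C\epsilon)}. \tag{15}$$
For regular $J$ this follows from Proposition 2.7 (1) and Step 3.

For $J=J_j$, use Proposition 2.8 and Step 1. Decompose $U^{(\pm m)}$ according to the $O(t)$ values of $N_r$, and sum over blocks covering the pairs with $a_4'-a_4=j$. By Proposition 1.2 (2), such a pair has $\mathcal I_p(a'-a)=\infty$ unless $a'-a=d(J_j)$. By (14), for large $R$ the pairs with $a'-a\ne d(J_j)$ cannot account for the lower bound of Proposition 2.8. One of the remaining pairs therefore satisfies (15).

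*Step 5: the functionals.* By Lemma 2.2 (2), the sectors $N>Dt$ contribute at most $e^{(C-R)t}$ to $\exp e_{p,t,M_R}(\alpha)$, with $C$ independent of $R$. Each block contributes $\pi(a,a')\,e^{-\alpha t\boldsymbol\beta\cdot(a'-a)+O(\delta t)}$. Summing (14) over blocks gives
$$\limsup_{t\to\infty}\frac1te_{p,t,M_R}(\alpha)\le\max\Big\{\sup_d\big(-\alpha\boldsymbol\beta\cdot d-\mathcal I_p(d)\big),\ CR-pK_R,\ C-R\Big\}.$$
The last two entries tend to $-\infty$ as $R\to\infty$.

Compression to a single block and (15) give the matching lower bound for each $J$ of Step 4. By Proposition 1.2 (2) and (3), these currents suffice to reach the supremum. Proposition 1.1 transfers both bounds to $M/t\to\infty$. Therefore
$$e_{p,+}(\alpha)=\sup_{J\text{ admissible}}\big(-\alpha\sigma(J)-I(J)-pB(\langle J\rangle)\big). \tag{16}$$

Denote the right side of (4) by $e(\alpha)$. The maximum there is attained, by Proposition 1.2 (4). It is the contribution of $|\langle J\rangle|\le j_c$ to (16).

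For $j\ge j_c$ we have $\sigma(J_{\pm j})=\pm j(\nu_r-\nu_l)$. By Proposition 1.2 (2), the better of $J_j$ and $J_{-j}$ contributes
$$\gamma(\alpha)j-pB(j).$$
In particular $e(\alpha)\ge j_c\gamma(\alpha)$. There are two cases:

- If $\gamma>0$, the supremum over $j\ge j_c$ equals $pj_c\sinh(\gamma/p)$, by Legendre duality.
- If $\gamma\le0$, both this supremum and $pj_c\sinh(\gamma/p)$ are at most $j_c\gamma\le e(\alpha)$.

Hence $e_{p,+}=\max\{e,\,pj_c\sinh(\gamma/p)\}$.

For $p=\infty$, the lower bound $e(\alpha)$ follows from Proposition 2.7 (2), Step 3, Proposition 1.2 (3) and Proposition 1.1. The upper bound follows from $e_{\infty,t,M}\le e_{p,t,M}$ by letting $p\to\infty$. This proves Part (1).

*Step 6: large deviations.* Take $p=2$. Sum (14) over blocks covering the pairs with $a'-a=d$, and use (15) with Proposition 1.2 (3) for the lower bound. Then apply Proposition 1.1 (2) and let $R\to\infty$. We find that the upper and lower limits of $t^{-1}\log\mathbb P_{t,M}(A)$ both tend to $-\mathcal I_2(d)$ as the cube $A$ shrinks to its center $d$.

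Lemma 2.2 (2) gives
$$\int e^{tz\cdot d}\,\mathrm d\mathbb P_{t,M}\le e^{C(z)t},\qquad z\in\mathbb R^4, \tag{17}$$
so the measures are exponentially tight. Part (2) follows from [DZ, Theorem 4.1.11 and Lemma 1.2.18]. ∎

**Proof of Corollary 1.4.** (1) The case $\gamma\le0$ was settled in Step 5. If $\gamma>0$, then $p\sinh(\gamma/p)\to\infty$ as $p\to0$.

(2) The function $e_{\infty,+}$ grows at most linearly. So for large $\alpha$ we have $e_{2,+}=2j_c\sinh(\gamma/2)$, where $\gamma$ is affine and increasing. The analytic continuation of this expression tends to $-\infty$ as $\alpha\to-\infty$, whereas $e_{2,+}\to+\infty$.

(3) Use the contraction principle, formula (16), Proposition 1.2 (5), and $d(\tilde J)=-d(J)$.

(4) The mean of $\mathbb P_{t,M}$ is $\omega(Q_t-Q)/t$. By Theorem 1.3 and (17), it converges to the unique zero $d(J_+)$ of $\mathcal I_2$. By Proposition 1.2 (5),
$$\sigma(J_+)=I(\tilde J_+),\qquad-\alpha\sigma(J)-I(J)=-(1-\alpha)I(J)-\alpha I(\tilde J).$$
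So both strict inequalities hold unless $\tilde J_+=J_+$.

In that case $u=v+TJ_+$ is odd, and (3) forces $n_l=n_r$ wherever $u\ne0$. The function $u$ is real-analytic. It is not identically zero, since that would give $J_+=0$ and $v=0$. Hence $n_l=n_r$ everywhere, and (1) gives $w_l=w_r$. ∎
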